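\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{Measuring arbitrary attachment kernels of evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and how accurately, an attachment kernel can be recovered from the history of a network. In citation networks of bounded mean degree, a simple iteration measures the ratio of two kernel values with relative error $O(\sqrt{\log\log M/M})$, where $M$ is the number of times the rarer of the two degrees was cited. This holds for every positive kernel. No method is consistent if $M$ stays bounded, and none beats the order $M^{-1/2}$. The same holds for collaboration networks under a growth condition on one row of the kernel. For sublinear and asymptotically linear citation kernels the estimate is asymptotically normal and efficient. We also show that the previously known consistent nonparametric estimator can converge more slowly than any prescribed power of the network size, so the open question of its $\sqrt n$-normality has a negative answer.
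\end{abstract}

\section{Introduction}

Many growing systems can be described by a single rule: a new edge picks its place with probability proportional to an \emph{attachment kernel}, a function of vertex properties. Different kernels give exponential degree distributions, power laws or a single dominant hub; see \cite{ba,kr}. To learn which rule a real network follows, one has to measure its kernel.

Cs\'ardi, Strandburg, Zal\'anyi, Tobochnik and \'Erdi \cite{source} proposed an iterative measurement that assumes no functional form, and applied it to citation and collaboration networks. See \cite{inverse,pafit} for likelihood-based versions. We know of no proof that these methods approach the true kernel.

The strongest nonparametric guarantee known to us is that of Gao, van der Vaart, Castro and van der Hofstad \cite{gao}. Their estimator is consistent for trees whose kernel satisfies a Malthusian condition, but no rate is proved. Their simulations suggested $\sqrt n$-normality, which is stated as open in \cite{gv}. Normality is known for parametric families: see \cite{gv} for sublinear trees and \cite{affine,wan} for affine kernels. The problem is also related to ranking from pairwise comparisons, where entrywise bounds are known for fixed comparison graphs \cite{hlx,ym} and after one adaptive round of additions \cite{ym}. In a network, however, every choice changes all later sets of alternatives.

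Our main results, Theorems~\ref{cit} and~\ref{nondec}, give finite-sample error bounds without requiring a tree, monotonicity or a limiting degree distribution. Theorem~\ref{lower} shows that their rate is optimal up to the iterated logarithm. Section~\ref{model} describes the measurement and proves these results. Section~\ref{appl} applies them to preferential attachment and compares them with \cite{gao}. Section~\ref{disc} discusses what remains open.

\section{Measuring kernels through a window}\label{model}

We use the model of \cite{source}, with time counted in edge additions, called events. Before event $t$ there is a finite nonempty set of \emph{candidates}, for example vertices or vertex pairs. Each has a \emph{type} from a countable set, such as a degree, a degree and an age, or a pair of degrees. Let $N_x(t)$ be the number of candidates of type $x$, and let $\mathcal F_{t-1}$ be the whole history before the edge is placed. A candidate is chosen with probability proportional to the kernel value $A(x)>0$ of its type, so the chosen type $X_t$ satisfies
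\begin{equation}
p_t(x)=P[X_t=x\mid\mathcal F_{t-1}]=\frac{A(x)N_x(t)}{S(t)},\qquad
S(t)=\sum_y A(y)N_y(t).
\end{equation}
Between events, vertices may arrive, age or disappear, and edges may be deleted. These changes may depend on the past in any way, provided their conditional law does not involve $A$.

Only ratios of kernel values matter, so we estimate $\theta_{xy}=\log(A(x)/A(y))$. Let $M_x(n)$ be the number of $t\le n$ with $X_t=x$. For a set $U$ of types, $M_U(n)$, $p_t(U)$ and similar symbols denote sums over $U$.

The sum $S(t)$ may be dominated by types about which the data say almost nothing. We avoid it by fixing a \emph{window} $K$ of $k\ge2$ types and keeping only the events with $I_t=\mathbf 1\{X_t\in K\}=1$. This kind of conditioning is familiar from logistic regression \cite{begg}. Given $\mathcal F_{t-1}$ and $I_t=1$, type $x\in K$ has probability
\[
q_t(x)=\frac{A(x)N_x(t)}{S^A(t)},\qquad\text{where}\quad
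S^a(t)=\sum_{y\in K}a(y)N_y(t).
\]
Terms with $I_t=0$ are zero in all sums containing $I_t$. Starting from any positive function $a$ on $K$, we iterate
\begin{equation}\label{iter}
a(x)\ \leftarrow\ \frac{M_x(n)+1}{\sum_{t\le n}I_tN_x(t)/S^a(t)+k/a(K)}.
\end{equation}
This is the usual likelihood iteration \cite{hunter,pafit}, restricted to $K$ and with one fictitious event added per type.

The iteration converges on every data set. Indeed, the scale-invariant function
\[
\sum_{t\le n}I_t\log\frac{a(X_t)}{S^a(t)}+\sum_{x\in K}\log\frac{a(x)}{a(K)}
\]
tends to $-\infty$ as $\max a/\min a\to\infty$. It therefore has a maximizer $\hat A$, and differentiating shows that $\hat A$ is a fixed point. In logarithmic coordinates the Jacobian of \eqref{iter} has positive entries and row sums one. So each step multiplies the vector $\log(a/\hat A)$ by an average of such matrices, and this vector stays in a compact cube. On the cube all entries are at least some $\varepsilon>0$. The intervals $[\min\log(a/\hat A),\max\log(a/\hat A)]$ are thus nested and shrink at least by the factor $1-k\varepsilon$ per step, and the iterates converge to a multiple of $\hat A$.

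A hat will denote a quantity computed from $\hat A$ instead of $A$. Our estimate is $\hat\theta_{xy}=\hat\theta_{xy}(n)$.

\subsection{Arbitrary evolving networks}

For $U\subset K$ and distinct $x,y\in K$ put
\[
V_n(U)=\sum_{t\le n}I_t\,q_t(U)(1-q_t(U)),\qquad
\kappa_n=\kappa_n(x,y)=\min_{U:\ x\in U,\ y\notin U}V_n(U).
\]
The number $V_n(U)$ measures how much the types in $U$ have competed with the rest of the window. For $0<\delta<1$ and $w\ge1$ let
\[
L(w)=k+\log(1/\delta)+2\log(2+\log_2w).
\]
Since $wL'(w)<2\le L(w)$, the ratio $L(w)/w$ is decreasing.

\begin{theorem}\label{general}
With probability at least $1-\delta$, the following holds for all $n$ and all distinct $x,y\in K$ simultaneously. If $w\ge1$ and $36L(w)\le w\le\max(\kappa_n,\hat\kappa_n)$, then
\[
|\hat\theta_{xy}-\theta_{xy}|\le5(k-1)\sqrt{L(w)/w}.
\]
In particular, $\hat\theta_{xy}\to\theta_{xy}$ almost surely on the event $\kappa_n\to\infty$.
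\end{theorem}

Taking $w=\hat\kappa_n$ gives error bars that can be computed from the data.

\begin{proof}
Let $Z_n(U)=M_U(n)-\sum_{t\le n}I_tq_t(U)$. If $I_t$ is revealed before $X_t$, this is a martingale with increments bounded by $1$ and total conditional variance $V_n(U)$. Freedman's inequality \cite{freedman} states that
\[
P[Z_n(U)\ge b\text{ and }V_n(U)\le v\text{ for some }n]\le e^{-b^2/(2(b+v))}.
\]
For $j\ge1$ take $v=2^j$ and $b=\sqrt{2vL_j}+2L_j$, where $L_j=k+\log(1/\delta)+2\log(j+1)$. The bound is then at most $e^{-L_j}$, whose sum over $j$ and $U$ is less than $\delta$. Choosing $j$ with $w<2^j\le2w$, we get with probability at least $1-\delta$, for all $n$, $U$ and $w\ge1$,
\begin{equation}\label{noise}
V_n(U)\le w\quad\Longrightarrow\quad Z_n(U)\le2\sqrt{wL(w)}+2L(w).
\end{equation}

The rest is deterministic. Summing the fixed point equations over $U$ gives
\begin{equation}\label{score}
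\Big|\sum_{t\le n}I_t\big(\hat q_t(U)-q_t(U)\big)-Z_n(U)\Big|\le k.
\end{equation}
We apply this to level sets of the error, a device used for paired comparisons in \cite{sy,ym}. Put $\Delta_z=\log(\hat A(z)/A(z))$ and suppose that $\Delta_x>\Delta_y$. The values of $\Delta$ divide $[\Delta_y,\Delta_x]$ into at most $k-1$ gaps. Take one gap, of length $g$, and let $U$ consist of the types whose value lies at or above its upper end. Then $x\in U$ and $y\notin U$.

Write $q=q_t(U)$ and $\hat q=\hat q_t(U)$. The ratio $\hat A/A$ is at least $e^g$ times larger on $U$ than off $U$, so $\hat q(1-q)\ge e^gq(1-\hat q)$. Hence $\hat q\ge q$ and
\[
\hat q-q\ge(1-e^{-g})\,\hat q(1-q)\ge(1-e^{-g})\max\{q(1-q),\hat q(1-\hat q)\}.
\]
Let $W=\max(V_n(U),\hat V_n(U))$, so that $W\ge w$. By \eqref{noise} and \eqref{score},
\[
(1-e^{-g})W\le2\sqrt{WL(W)}+3L(W).
\]
With $s=\sqrt{L(w)/w}\le1/6$ this gives $1-e^{-g}\le5s/2\le5/12$. Since $-\log(1-u)\le u/(1-u)$, we get $g\le5s$. Adding the gaps completes the proof.
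\end{proof}

A two-point testing argument gives a limit that applies to every method.

\begin{theorem}\label{lower}
Let $U$ be any set of types with $x\in U$ and $y\notin U$. Let $0<h\le1$, and obtain $A'$ by multiplying $A$ by $e^h$ on $U$. Let $G_n$ be either $M_U(n)$ or $\sum_{t\le n}p_t(U)(1-p_t(U))$. Then for every $r\ge1$ and every $\mathcal F_n$-measurable estimator $T$,
\[
P_A\big[|T-\theta_{xy}|\ge\tfrac h2\big]+P_{A'}\big[|T-(\theta_{xy}+h)|\ge\tfrac h2\big]
\ \ge\ P_A[G_n<r]-h\sqrt r .
\]
\end{theorem}

\begin{proof}
Let $\tau$ be the first $t$ with $G_t\ge r$, or $n$ if that is earlier. Then $G_\tau\le2r$. With $p=p_t(U)$, event $t$ contributes
\[
\log\big(1+p(e^h-1)\big)-hp\le h^2p(1-p)
\]
to the Kullback--Leibler divergence of $P_A$ from $P_{A'}$. The inequality follows from $e^u\le1+u+u^2$ for $|u|\le1$, applied to $u=h(\mathbf 1\{X_t\in U\}-p)$. The divergence on $\mathcal F_\tau$ is therefore at most $h^2E_AG_\tau\le2h^2r$. By Pinsker's inequality, probabilities of events in $\mathcal F_\tau$ differ by at most $h\sqrt r$ under the two laws. Apply this to the event $\{G_n<r,\ |T-\theta_{xy}|<h/2\}$, on which $\tau=n$ and $|T-(\theta_{xy}+h)|>h/2$.
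\end{proof}

If $G_n$ stays bounded with positive probability, take $r$ large and then $h$ small. The right side is then bounded away from zero, so no estimator is consistent at both $A$ and $A'$.

Suppose there are finitely many types, as when degrees and ages are binned, and let $K$ contain them all. Then $q_t=p_t$, and the two theorems show that $\kappa_n\to\infty$ is the exact condition for measuring $\theta_{xy}$. The next two subsections give an exact condition with infinitely many types.

\subsection{Citation networks}

A citation network starts without edges. Each new vertex cites some older vertices, repetitions being allowed, and nothing is deleted. The candidates at event $t$ are the $v_t$ vertices older than the citing one, and the type is the in-degree. Degrees may be updated after each edge, or after each citing vertex as in \cite{source}; our results cover both conventions.

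We call the network \emph{sparse} if $t\le mv_t$ for all $t$, with a constant $m\ge1$. The numbers of citations made by individual vertices are otherwise arbitrary. Let $o$ denote degree zero.

\begin{theorem}\label{cit}
Consider a sparse citation network with any positive kernel, and let $o\in K$. There is a constant $C=C(A,m,K)$ such that, for each $\delta\in(0,1)$, the following holds with probability at least $1-\delta$ for all $n$ and all distinct $x,y\in K$. Put
\[
M=\min(M_x(n),M_y(n)),\qquad \ell=\log(2/\delta)+\log\log(M+3).
\]
If $M\ge C\ell$, then $\kappa_n\ge M/C$ and
\begin{equation}\label{main}
|\hat\theta_{xy}-\theta_{xy}|\le C\sqrt{\ell/M}.
\end{equation}
If $A(d)=O(d)$, then $C$ depends on $K$ only through $k$.
\end{theorem}

\begin{proof}
We first show that uncited vertices never become rare. At event $t$ the degrees sum to less than $mv_t$, so at least half of the candidates have degree at most $2m$. Hence $S(t)\ge\frac12v_t\min_{d\le2m}A(d)$. So there is $C_1\ge1$ such that, for each vertex that has not yet received an edge,
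\begin{equation}\label{hazard}
P[\text{it receives edge }t\mid\mathcal F_{t-1}]\le C_1/v_t .
\end{equation}

Number the vertices in order of arrival. For an integer $j\ge2C_1$, let $R_j(s)$ count the numbers in $(j,2j]$ that have received no edge in the first $s$ events, including those that have not arrived. Thus $R_j(0)=j$. Such a vertex can receive edge $s$ only if $v_s>j$, so
\[
R_j(s)\ge(1-C_1/j)R_j(s-1)-\xi_s
\]
with martingale differences $|\xi_s|\le2$. Put $s_j=\lfloor3mj\rfloor$ and $2\rho=e^{-6C_1m}$. Iterating gives
\[
R_j(s_j)\ge2\rho j-\sum_{s\le s_j}(1-C_1/j)^{s_j-s}\xi_s .
\]
By Azuma's inequality, $P[R_j(s_j)<\rho j]\le e^{-\rho^2j/(24m)}$.

At a sufficiently late event $t$, take $j=\lfloor v_t/2\rfloor$. Then $v_t\le3j$ and $t\le s_j$, so at least $R_j(s_j)$ of the $v_t$ vertices have degree zero. Sum the failure probabilities over $j\ge t_0/(3m)$, where $t_0=C_2\log(2/\delta)$ and $C_2$ is large. With probability at least $1-\delta/2$,
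\begin{equation}\label{anchor}
\text{at every event }t>t_0,\text{ at least }\rho v_t/3\text{ vertices have degree zero.}
\end{equation}

Since $S^A(t)\le v_t\max_KA$, it follows that $q_t(o)\ge c$ for $t>t_0$, with a constant $c\in(0,1]$. If $A(d)\le B(d+1)$, then $S^A(t)\le B(m+1)v_t$, and $c$ does not depend on $K$.

Assume \eqref{anchor}, and assume \eqref{noise} with $\delta/2$ in place of $\delta$. Let $U\subset K$ contain exactly one of $x,y$. Since $V_n(U)=V_n(K\setminus U)$, we may suppose that $o\notin U$. Then $1-q_t(U)\ge c$ for $t>t_0$, so
\begin{equation}\label{cut}
V_n(U)\ge c\Big(\sum_{t\le n}I_tq_t(U)-t_0\Big)\ge c\,\big(M-Z_n(U)-t_0\big).
\end{equation}
Put $w=cM/2$. For large $C$, the condition $M\ge C\ell$ gives $w\ge36L(w)$ and $t_0\le M/4$. If $V_n(U)\le w$, then \eqref{noise} gives $Z_n(U)<w/2\le M/4$, and \eqref{cut} gives $V_n(U)>w$, a contradiction. Thus $\kappa_n\ge w$. The bound of Theorem~\ref{general}, which used only \eqref{noise}, now gives \eqref{main}.
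\end{proof}

On the event $M\to\infty$ the error is therefore $O(\sqrt{\log\log M/M})$ almost surely. Conversely, apply Theorem~\ref{lower} with $U=\{x\}$, or with the roles of $x$ and $y$ exchanged. Taking $h$ to be a small multiple of $r^{-1/2}$ shows that fewer than $r$ citations leave an error of order $r^{-1/2}$. If $M$ stays bounded with positive probability, no estimator is consistent. Hence, \emph{on any class of kernels closed under changing a single value, if some estimator of $\theta_{xy}$ is consistent, then ours is strongly consistent.}

To measure the whole kernel, use the window $\{0,d\}$ for each $d\ge1$, with $\delta/(d+1)^2$ in place of $\delta$. If $A(d)=O(d)$, then \eqref{main} holds for all degrees and times at once, with one constant $C$ and with $\ell$ increased by $2\log(d+1)$.

\subsection{Non-decaying networks}

In a non-decaying network old vertices may also connect to each other. The network again starts without edges, and nothing is deleted. The candidates are the unconnected pairs among the $v_t$ vertices present, and a type is an unordered pair of degrees. Sparse again means $t\le mv_t$, and now $o=(0,0)$.

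\begin{theorem}\label{nondec}
Theorem~\ref{cit} holds for sparse non-decaying networks with any positive symmetric kernel satisfying $A(0,d)=O(d)$. In its last sentence the condition becomes $A(d,d')=O((d+1)(d'+1))$.
\end{theorem}

\begin{proof}
Write $v=v_t$. The degrees sum to less than $2mv$, so at least $v/2$ vertices have degree at most $4m$. They form at least $v^2/8-v/4-mv$ unconnected pairs. For $v\ge16m+4$ this gives
\[
S(t)\ge\frac{v^2}{16}\min_{d,d'\le4m}A(d,d').
\]
If $A(0,d)\le B(d+1)$, the pairs containing a given isolated vertex have total weight at most $B(2m+1)v$. This proves \eqref{hazard}, after enlarging $C_1$ to cover small $v$. An edge reaches at most two isolated vertices, so the proof of \eqref{anchor} is unchanged.

Any two isolated vertices form a candidate. After enlarging $C_2$, \eqref{anchor} therefore gives $N_o(t)\ge c'v^2$ for $t>t_0$, with $c'>0$. Also $S^A(t)\le v^2\max_KA$. If $A(d,d')\le B(d+1)(d'+1)$, we may instead use $S^A(t)\le B(2m+1)^2v^2$. In both cases $q_t(o)\ge c$, and the rest of the proof of Theorem~\ref{cit} applies.
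\end{proof}

The converse statements from Theorem~\ref{lower} carry over as well.

\subsection{The distribution of the error}

We give two limit theorems for the general model. The first stops the observation when enough information has been collected, an idea of Lai and Siegmund \cite{ls}. By Theorems~\ref{cit} and~\ref{nondec}, it applies with $y=o$ to all kernels covered there, whenever $M\to\infty$ almost surely.

\begin{theorem}\label{clt}
(a) Let $K=\{x,y\}$ and suppose that $\kappa_n\to\infty$ almost surely. Let $\tau_r$ be the first $n$ with $\hat\kappa_n\ge r$. Then $\sqrt r\,(\hat\theta_{xy}(\tau_r)-\theta_{xy})\Rightarrow\mathcal N(0,1)$ as $r\to\infty$.

(b) Let $K$ be any window, and suppose that $p_t(z)\to\pi_z$ almost surely for each $z\in K$, with constants $\pi_z>0$. Then
\[
\sqrt n\,(\hat\theta_{xy}-\theta_{xy})\Rightarrow\mathcal N(0,\sigma^2),\qquad
\sigma^2=\frac1{\pi_x}+\frac1{\pi_y}.
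\]
No regular estimator has a smaller asymptotic variance, even if all kernel values except $A(x)$ and $A(y)$ are known.
\end{theorem}

\begin{proof}
We use the following form of the martingale central limit theorem \cite{helland}. Let a martingale with bounded increments be stopped at finite stopping times $\tau_r$. If its total conditional variance divided by $r$ tends to $1$ in probability, then its value divided by $\sqrt r$ tends in law to $\mathcal N(0,1)$.

(a) The error $\Delta=\hat\theta_{xy}-\theta_{xy}$ tends to zero by Theorem~\ref{general}. We obtain $\hat q_t(x)$ from $q_t(x)$ by adding $\Delta$ to the log-odds. Along this path the derivative $q(1-q)$ changes by a factor of at most $e^{|\Delta|}$. Hence $\hat\kappa_n/\kappa_n\to1$, and \eqref{score} becomes
\[
Z_n(\{x\})+O(1)=\Delta\,\kappa_n(1+o(1)).
\]
The stopping time $\tau_r$ is finite and at least $4r$. We have $\hat\kappa_{\tau_r-1}<r\le\hat\kappa_{\tau_r}$, and the increments of $\kappa_n$ are at most $1/4$. So $\kappa_{\tau_r}/r\to1$, and the claim follows.

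(b) The strong law for martingales gives $n^{-1}\sum_{t\le n}I_t\to\pi(K)$. Also $q_t(z)\to\pi_z/\pi(K)$, so $\kappa_n$ grows linearly for every pair in $K$. Scale $\hat A$ so that $\sum_z\pi_z\Delta_z=0$. Then the vector $\Delta$ tends to zero by Theorem~\ref{general}. Substituting
\[
\hat q_t(z)-q_t(z)=q_t(z)\Big(\Delta_z-\sum_{z'}q_t(z')\Delta_{z'}\Big)+O(|\Delta|^2)
\]
in \eqref{score} gives $Z_n(\{z\})+O(1)=n\pi_z\Delta_z+o(n|\Delta|)$. Thus $\Delta=O_P(n^{-1/2})$. With $g=\mathbf 1_x/\pi_x-\mathbf 1_y/\pi_y$ we obtain
\[
\sqrt n\,(\hat\theta_{xy}-\theta_{xy})=\Xi_n+o_P(1),\qquad
\Xi_n=\frac1{\sqrt n}\sum_{t\le n}\big(g(X_t)-E[g(X_t)\mid\mathcal F_{t-1}]\big).
\]
Here we dropped the terms $(I_t-p_t(K))\sum_zq_t(z)g(z)$, which are bounded martingale differences tending to zero. The conditional variance of $g(X_t)$ tends to $\sigma^2$, so $\Xi_n\Rightarrow\mathcal N(0,\sigma^2)$.

By Taylor expansion, the log-likelihood ratio of the kernel $Ae^{hg/\sqrt n}$ to $A$ is $h\Xi_n-h^2\sigma^2/2+o_P(1)$. This change of kernel moves $\theta_{xy}$ by $h\sigma^2/\sqrt n$. By H\'ajek's convolution theorem \cite{hajek}, the limit law of every regular estimator has $\mathcal N(0,\sigma^4/\sigma^2)$ as a convolution factor.
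\end{proof}

\section{Applications}\label{appl}

We now turn to the kernels usually fitted to data, and then to the estimator of \cite{gao}.

\subsection{Sublinear, linear and superlinear attachment}

The next theorem verifies the hypothesis of Theorem~\ref{clt}(b) for citation networks. The product formula is known for Malthusian trees \cite{kr,rtv}, and fluid limits with a time change were used for sublinear kernels in \cite{csv}. We give a proof because we need arbitrary out-degrees and asymptotically linear kernels.

\begin{theorem}\label{lln}
In a sparse citation network, let $t/v_t\to\bar m$ almost surely for a constant $\bar m>0$, and let $A(d)/d\to\gamma\in[0,\infty)$. Put
\[
\Phi(z)=\frac1{\bar m}\sum_{d\ge0}\prod_{i=0}^d\frac{A(i)}{A(i)+z},\qquad
\lambda=\inf\{z>0:\Phi(z)\le1\}.
\]
Then $p_t(d)\to\pi_d=\bar m^{-1}\prod_{i=0}^dA(i)/(A(i)+\lambda)$ almost surely. Consequently, for every window, $\hat\theta_{xy}$ is asymptotically efficient and
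\begin{equation}\label{bars}
\frac{\hat\theta_{xy}-\theta_{xy}}{\sqrt{1/M_x(n)+1/M_y(n)}}\Rightarrow\mathcal N(0,1).
\end{equation}
\end{theorem}

\begin{proof}
Let $H_d(t)$ count the vertices of in-degree greater than $d$ after $t$ events, and put $H_{-1}(t)=v_t$. Since $v_t$ is constant while one vertex makes its citations, the vertex citing at event $t$ has out-degree $o(t)$. So under either updating convention $N_d(t)=H_{d-1}(t)-H_d(t)+o(t)$ and $\sum_ddN_d(t)=t-o(t)$.

For large $t$, the ratio $S(t)/t$ lies between two positive constants. The lower bound was shown before \eqref{hazard}, and the upper bound follows from $A(d)=O(d)$. The increment of $H_d$ therefore has conditional mean $p_t(d)+o(1)$. By the strong law for martingales, almost surely
\[
H_d(n)=\sum_{t\le n}p_t(d)+o(n)\qquad\text{for all }d\ge0.
\]
Fix such a history.

Every sequence of values of $n$ tending to infinity has a subsequence along which all functions $H_d(\lfloor sn\rfloor)/n$ converge locally uniformly to Lipschitz functions $y_d(s)$. Here $y_{-1}=s/\bar m$, and $y_d\le s/(d+1)$ for $d\ge0$. Put $\nu_d=y_{d-1}-y_d$. By Fatou's lemma,
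\[
D(s):=s-\sum_{d\ge0}y_d=s-\sum_{d\ge0}d\nu_d\ge0.
\]
Since $A(d)-\gamma d=o(d)$, the tails of $\sum_d(A(d)-\gamma d)N_d(t)/t$ are uniformly small. Hence $S(\lfloor sn\rfloor)/n$ tends to the continuous function
\[
\psi(s)=\gamma s+\sum_d(A(d)-\gamma d)\nu_d=\gamma D+\sum_dA(d)\nu_d .
\]
The ratio $\psi(s)/s$ lies between positive constants, and bounded convergence gives $y_d(s)=\int_0^sA(d)\nu_d/\psi$.

The new time $u=\int_1^s1/\psi$ runs over all of $\mathbb R$. Regarding all quantities as functions of $u$, we have
\[
\frac{dy_d}{du}=A(d)(y_{d-1}-y_d),\qquad \frac{ds}{du}=\gamma D+\sum_{d\ge0}\frac{dy_d}{du},
\]
and $s$ and all $y_d$ vanish as $u\to-\infty$. Let $\Gamma_d$ be a sum of independent exponential variables of rates $A(0),\dots,A(d)$. The first equation gives
\begin{equation}\label{yd}
y_d(u)=\bar m^{-1}E\,s(u-\Gamma_d).
\end{equation}
Integrating the second gives $D(u)=\gamma\int_{-\infty}^uD$. So $D=D_0e^{\gamma u}$, with $D_0=0$ if $\gamma=0$. Let $\mu$ be the sum of the laws of the $\Gamma_d$, divided by $\bar m$. Its Laplace transform is $\Phi(z)$ for $z>0$ and is infinite for $z\le0$. We have shown that
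\begin{equation}\label{renewal}
s=s*\mu+D_0e^{\gamma u}\quad\text{on }\mathbb R .
\end{equation}
In particular, $\mu$ is locally finite.

We now use Deny's theorem \cite{deny}. Let $\mu$ be a positive locally finite measure whose support generates $\mathbb R$. Then every nonnegative continuous solution of $f=f*\mu$ is a mixture of the functions $e^{zu}$ with $z$ real and $\int e^{-zr}\mu(dr)=1$. Our $\mu$ has support $[0,\infty)$, so there is at most one such $z$.

If $D_0=0$, Deny's theorem and $s(0)=1$ give $s=e^{\lambda u}$. If $D_0>0$, iterating \eqref{renewal} gives $s\ge D_0e^{\gamma u}\sum_{j\ge0}\Phi(\gamma)^j$, so $\Phi(\gamma)<1$. For $0<z<\gamma$, the $d$th product in $\Phi(z)$ is at least
\[
\exp\Big(-z\sum_{i\le d}1/A(i)\Big)=d^{-z/\gamma+o(1)},
\]
so $\Phi(z)=\infty$. Thus $\lambda=\gamma$, and $\Phi$ never equals $1$. The function $s-D_0e^{\gamma u}/(1-\Phi(\gamma))$ is a nonnegative solution of $f=f*\mu$, so it vanishes. Again $s=e^{\lambda u}$.

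By \eqref{yd}, $y_d=\pi_ds$. Along the subsequence, $p_n(d)$ tends to the value of $A(d)\nu_d/\psi=dy_d/ds$ at $s=1$, which is $\pi_d$. This limit does not depend on the subsequence. Finally $M_d(n)/n\to\pi_d$, and Theorem~\ref{clt}(b) gives the remaining claims.
\end{proof}

For example, \eqref{bars} holds for the kernel $d^{0.85}+1$ fitted in \cite{source} to high-energy physics papers, whatever the limiting mean number of references.

Superlinear kernels lie outside \cite{gao,gv}, but Theorem~\ref{cit} covers them. Take $A(d)=(d+1)^\alpha$ with $\alpha>1$, let each new vertex cite once, and let $j$ be the least positive integer with $\alpha>1+1/j$. Oliveira and Spencer \cite{os} proved that, almost surely, only finitely many vertices ever get $j$ citations, while infinitely many get $j-1$. Here $M_d(\infty)$ counts the vertices that get more than $d$ citations. So for $d\ge1$, the ratio $A(d)/A(0)$ can be measured consistently without assuming a functional form exactly when
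\[
\alpha\le1+\frac1{d+1}.
\]

The best collaboration kernel fitted in \cite{source}, $0.016\,(dd')^{1.22}+0.58$, is also superlinear. Its row $A(0,d)$ is constant, so Theorem~\ref{nondec} applies to it.

\subsection{Histories and snapshots}

Let each new vertex cite once, so that the network is a tree. The estimator of \cite{gao} uses only the degrees after $n$ events:
\[
r_d(n)=\frac{\#\{\text{vertices of in-degree}>d\}}{\#\{\text{vertices of in-degree }d\}}.
\]
Under their condition it converges to $A(d)/\lambda$. We show that its rate can be very poor.

\begin{theorem}\label{snap}
For every $\varepsilon>0$ there is a bounded nondecreasing kernel for which neither
\[
n^\varepsilon\Big(r_0(n)-\frac{A(0)}\lambda\Big)\quad\text{nor}\quad
n^\varepsilon\Big(\frac{r_1(n)}{r_0(n)}-\frac{A(1)}{A(0)}\Big)
\]
is bounded in probability.
\end{theorem}

Such kernels satisfy the assumptions of \cite{gao}. By Theorem~\ref{lln}, our estimate of the same ratio is $\sqrt n$-normal for them. The mechanism is the oscillation familiar from P\'olya urns with a large second eigenvalue \cite{janson}. Urn theory is used in \cite{gv} to study normality for eventually constant kernels, and the example shows that a spectral condition is needed even in that class.

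\begin{proof}
Let $A(d)=1$ for $d<b$ and $A(d)=B>1$ for $d\ge b$. Grow the tree in continuous time $s$, a vertex of in-degree $d$ gaining a child at rate $A(d)$. We start from one root; the two roots used in \cite{gao} only double the means below. Let the vector $Q(s)$ count the vertices of degrees $0,\dots,b-1$ and of degree at least $b$.

The drift of $Q$ is linear. A left eigenvector $f$ with eigenvalue $z$ and $f_0=1$ must satisfy
\[
zf_d=f_{d+1}-f_d+1\quad(d<b),\qquad zf_b=B.
\]
Thus $zf_d=1+(z-1)(1+z)^d$, and the eigenvalues are the roots of
\[
(z-1)(1+z)^b=B-1 .
\]
The corresponding right eigenvector $\phi$, scaled so that $\phi_0=1$, satisfies
\begin{equation}\label{right}
\phi_d=(1+z)^{-d},\qquad \sum_{i>d}\phi_i=\phi_d/z\qquad(d<b).
\end{equation}

As $B\to\infty$, the roots divided by $B^{1/(b+1)}$ tend to the $(b+1)$th roots of unity. Choose $b\ge6$ with $1-\cos(2\pi/(b+1))<\varepsilon$, and then choose $B$ large. The roots are then simple, and the one of largest real part is real and exceeds $1$. It is the $\lambda$ of Theorem~\ref{lln}, since the displayed polynomial equation is equivalent to $\Phi(z)=1$ for $z>0$. Next in real part comes a single nonreal pair $z_1,\bar z_1$, with
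\[
0<\eta:=1-\operatorname{Re}z_1/\lambda<\min(\varepsilon,1/2).
\]

For each root $z$ put $Y_z(s)=f\cdot Q(s)$. Then $e^{-zs}Y_z(s)$ is a martingale of mean $1$. For $z=\lambda$ all $f_d\ge1$, so the expected total jump rate at time $s$ is at most $Be^{\lambda s}$. The jumps of $Y_z$ are bounded, so Doob's inequality gives
\[
E\sup_{r\le s}|e^{-zr}Y_z(r)|^2\le C\Big(1+\int_0^se^{(\lambda-2\operatorname{Re}z)r}\,dr\Big).
\]
For $z=\lambda$ and $z=z_1$ the martingale therefore converges, almost surely and in $L^2$, to a limit $W_z$ of mean $1$. For the roots other than $\lambda,z_1,\bar z_1$ we have $\max(\operatorname{Re}z,\lambda/2)<\operatorname{Re}z_1$. The same bound and the Borel--Cantelli lemma on unit intervals then give $Y_z(s)=o(e^{s\operatorname{Re}z_1})$ almost surely.

Moreover $W_\lambda>0$ almost surely. Indeed, the root has infinitely many children, each starting an independent copy of the process. For $W_\lambda$ to vanish, the limits of all these copies must vanish, and each does so with the same probability less than one.

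If $s_n$ is the time of event $n$, it follows that $e^{\lambda s_n}/n$ has a positive finite limit. Hence $n^{1-z_1/\lambda}\,Y_{z_1}(s_n)/Y_\lambda(s_n)$ converges almost surely, and its limit is nonzero when $W_{z_1}\ne0$. Expand $Q(s_n)$ in right eigenvectors and use \eqref{right}. With $\beta=(1+\lambda)/(1+z_1)$ and $\omega=\operatorname{Im}z_1/\lambda\neq0$, we obtain almost surely, for $d<b$,
\[
\log(\lambda r_d(n))=n^{-\eta}\big[\operatorname{Re}(\zeta\beta^dn^{i\omega})+o(1)\big].
\]
Here $\zeta$ is the limit above multiplied by $\lambda/z_1-1$ and by a nonzero normalizing constant. So $P[\zeta\ne0]>0$.

If the first sequence in the theorem were bounded in probability, $\operatorname{Re}(\zeta n^{i\omega})$ would tend to zero in probability, because $\eta<\varepsilon$. Both $1$ and $i$ are limit points of $n^{i\omega}$, so $\zeta$ would vanish almost surely, a contradiction. For the second sequence, replace $\zeta$ by $\zeta(\beta-1)$ and note that $\beta\ne1$.
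\end{proof}

\section{Discussion}\label{disc}

We have shown that the accuracy of a kernel measurement in a sparse citation network is governed by a simple count: the number of times the relevant degrees were cited. The reason is that uncited vertices always remain a positive fraction of the network, so every other degree can be compared with them. The window then removes the influence of the hubs, however irregularly they behave. The snapshot estimator needs less data, but Theorem~\ref{snap} shows that it can lose almost the entire exponent of the convergence rate.

The results concern the model, in which edges are chosen one at a time, and we have not applied them to data. The constants in the finite-sample bounds are conservative, especially in their dependence on $k$. For non-decaying networks two questions remain. We have no count-based criterion when $A(0,d)$ grows faster than linearly, although Theorem~\ref{general} still applies. We have also not determined for which of their kernels the probabilities $p_t$ converge, as Theorem~\ref{clt}(b) requires.

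\begin{thebibliography}{99}\small
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999).
\bibitem{kr} P. L. Krapivsky and S. Redner, Organization of growing random networks, \emph{Phys. Rev. E} 63 (2001).
\bibitem{source} G. Cs\'ardi, K. Strandburg, L. Zal\'anyi, J. Tobochnik and P. \'Erdi, Estimating the dynamics of kernel-based evolving networks, arXiv:cond-mat/0605497.
\bibitem{inverse} G. Cs\'ardi, K. Strandburg, J. Tobochnik and P. \'Erdi, The inverse problem of evolving networks -- with application to social nets, in \emph{Handbook of Large-Scale Random Networks}, Springer (2008).
\bibitem{pafit} T. Pham, P. Sheridan and H. Shimodaira, PAFit: a statistical method for measuring preferential attachment in temporal complex networks, \emph{PLoS ONE} 10 (2015), e0137796.
\bibitem{gao} F. Gao, A. van der Vaart, R. Castro and R. van der Hofstad, Consistent estimation in general sublinear preferential attachment trees, \emph{Electron. J. Stat.} 11 (2017), 3979--3999.
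\bibitem{gv} F. Gao and A. van der Vaart, Statistical inference in parametric preferential attachment trees, arXiv:2111.00832.
\bibitem{affine} F. Gao and A. van der Vaart, On the asymptotic normality of estimating the affine preferential attachment network models with random initial degrees, \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{wan} P. Wan, T. Wang, R. A. Davis and S. I. Resnick, Fitting the linear preferential attachment model, \emph{Electron. J. Stat.} 11 (2017), 3738--3780.
\bibitem{hlx} R. Han, Y. Luo and Y. Xu, Bradley--Terry model under general comparison graphs, arXiv:2610.06237.
\bibitem{ym} Y. Yang and C. Ma, Graph-monotone entrywise guarantees for MLE and Rank Centrality on general comparison graphs, arXiv:2610.09030.
\bibitem{begg} C. B. Begg and R. Gray, Calculation of polychotomous logistic regression parameters using individualized regressions, \emph{Biometrika} 71 (1984).
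\bibitem{hunter} D. R. Hunter, MM algorithms for generalized Bradley--Terry models, \emph{Ann. Statist.} 32 (2004).
\bibitem{freedman} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{sy} G. Simons and Y.-C. Yao, Asymptotics when the number of parameters tends to infinity in the Bradley--Terry model for paired comparisons, \emph{Ann. Statist.} 27 (1999).
\bibitem{ls} T. L. Lai and D. Siegmund, Fixed accuracy estimation of an autoregressive parameter, \emph{Ann. Statist.} 11 (1983).
\bibitem{helland} I. S. Helland, Central limit theorems for martingales with discrete or continuous time, \emph{Scand. J. Statist.} 9 (1982).
\bibitem{hajek} J. H\'ajek, A characterization of limiting distributions of regular estimates, \emph{Z. Wahrsch. Verw. Gebiete} 14 (1970).
\bibitem{rtv} A. Rudas, B. T\'oth and B. Valk\'o, Random trees and general branching processes, \emph{Random Structures Algorithms} 31 (2007).
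\bibitem{csv} J. Choi, S. Sethuraman and S. C. Venkataramani, A scaling limit for the degree distribution in sublinear preferential attachment schemes, \emph{Random Structures Algorithms} 48 (2016).
\bibitem{deny} J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel} 4 (1959--60).
\bibitem{os} R. Oliveira and J. Spencer, Connectivity transitions in networks with super-linear preferential attachment, \emph{Internet Math.} 2 (2005).
\bibitem{janson} S. Janson, Functional limit theorems for multitype branching processes and generalized P\'olya urns, \emph{Stochastic Process. Appl.} 110 (2004).
\end{thebibliography}

\end{document}
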